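\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\un}{^{\mathrm u}}
\newcommand{\s}{^{\mathrm s}}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\Imag{Im}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\dist{dist}
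\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Splitting of separatrices by short waves]{Splitting of separatrices by short waves:\\ the sharp Melnikov threshold and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the splitting of a separatrix of $\ddot x=f(x)$ under a perturbation $\ep^r q(x/\ep,\dot x;\ep)\cos(t/\ep)$ of class~$C^3$. Enciso, Luque and Peralta-Salas showed that for $r>\frac52$ the splitting is given by a stationary phase evaluation of the Melnikov integral. We prove this for $r>\frac12$, in the $C^1$ norm. We also compute the first correction to the Melnikov function, which shows that neither the threshold $\frac12$ nor the error $\ep^{2r}$ can be improved. For $0<r<\frac12$ the invariant manifolds fold. We prove that they nevertheless cross for every small~$\ep$, provided only that some term of the stationary phase sum is nonzero. For homoclinic loops this yields positive topological entropy, even when the amplitude is a small constant independent of~$\ep$.
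\end{abstract}
\maketitle

\section{Introduction}

The splitting of a separatrix is the basic mechanism by which a small perturbation makes an integrable system chaotic. The usual way to detect it is to replace the distance between the perturbed invariant manifolds by its first variation, the Melnikov function. When the perturbation oscillates rapidly, this approximation is valid only for amplitudes that are small in terms of the frequency, and a central problem is to find out how small. For analytic systems forced rapidly in time the splitting is typically exponentially small, and both the range of validity of the approximation and its failure have been studied in depth; see~\cite{BFGS,BSM,GS} and the references there.

Enciso, Luque and Peralta-Salas~\cite{ELP} found that the picture changes if the perturbation also oscillates rapidly in space. They considered the equation
\begin{equation}\label{eqx}
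\ddot x=f(x)+\mu\, q\Big(\frac x\ep,\dot x;\ep\Big)\cos\frac t\ep
\end{equation}
with $\mu=\ep^r$, whose Melnikov integral has stationary points and is of order $\mu\ep^{1/2}$. They proved that it gives the splitting up to an error $O(\ep^{2r-2})$, which is of lower order when $r>\frac52$. We know of no later improvement. (A comment in the arXiv source file of~\cite{ELP} anticipates that the exponent can be lowered, without a threshold or a proof.) The purpose of this paper is to determine the exact range of validity of this result and to describe what happens outside it.

We regard $\mu,\ep>0$ as independent small parameters. The regime is decided by the ratio
\[
\de:=\mu\,\ep^{-1/2}\,.
\]
Throughout the paper we make the hypotheses of~\cite{ELP}, in the following form:
\begin{enumerate}
\item[(H1)] The functions $f(x)$ and $q(\xi,v;\ep)$ are $C^3$ in $x$ and $(\xi,v)$, and $q$ is $2\pi$-periodic in~$\xi$. On compact sets, $q(\cdot,\cdot;\ep)$ is bounded in $C^3$ uniformly in $\ep\geq0$, and $q(\xi,v;\ep)=q(\xi,v;0)+O(\ep)$.
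\item[(H2)] The equation $\ddot x=f(x)$ has a nonconstant solution $x_0(t)$ that tends to hyperbolic equilibria $x_\pm$ as $t\to\pm\infty$. The connection is homoclinic if $x_+=x_-$.
\item[(H3)] $f(x_0(t))\neq0$ on the sets $\cC_k:=\{t: k\dot x_0(t)=1\}$, $k\in\ZZ$.
\end{enumerate}

We call the points $t_j$ of $\bigcup_k\cC_k$ {\em resonances}\/ and write $k_j:=1/\dot x_0(t_j)$. Let $q_k(v;\ep):=\frac1{2\pi}\int_0^{2\pi}q(\xi,v;\ep)e^{-ik\xi}d\xi$. To each resonance we attach the numbers
\[
\gamma_j:=\frac{\sqrt{2\pi}\,e^{\frac{i\pi}4\sgn (k_jf(x_0(t_j)))}}{|k_jf(x_0(t_j))|^{1/2}}\,,\qquad
\al_j:=\gamma_j\,\frac{q_{k_j}(1/k_j;0)}{k_j}\,e^{i(k_jx_0(t_j)-t_j)/\ep}\,.
\]
The modulus $a_j:=|\al_j|$ does not depend on~$\ep$, and we say that $t_j$ is {\em active}\/ if $a_j\neq0$.

The splitting is measured on a short segment $\Si=\{Z+dN:|d|\leq d_0\}$ normal to the connection, where
\[
Z:=(x_0(0),\dot x_0(0))\,,\qquad N:=\frac{(-f(x_0(0)),\dot x_0(0))}{f(x_0(0))^2+\dot x_0(0)^2}\,.
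\]
We will see that, for all small $\ep$ and $\mu$, the equilibria persist as hyperbolic periodic solutions. Each solution in the branch of the unstable manifold that follows~$x_0$ meets~$\Si$ for the first time at some instant $t_0$ and some point $Z+dN$. The pairs $(\te,d)$, with $\te:=t_0/\ep\in\TT:=\RR/2\pi\ZZ$, form a simple closed curve $\Ga\un$ that goes once around the annulus $\TT\times[-d_0,d_0]$. Reversing time, the stable manifold gives a curve~$\Ga\s$. We say that the manifolds {\em cross}\/ if $\Ga\un$ has points both above and below~$\Ga\s$. When the curves are graphs of functions $d\un(\te)$ and $d\s(\te)$, the displacement function is $\cD:=d\un-d\s$. It is to be compared with the Melnikov function
\[
\cM(\te):=\mu\int_{-\infty}^\infty\dot x_0\; q\Big(\frac{x_0}\ep,\dot x_0;\ep\Big)\cos\Big(\frac t\ep+\te\Big)\,dt\,.
\]

To write the correction to~$\cM$, let $w$ be the solution of $\ddot w=f'(x_0)w$ with $(w(0),\dot w(0))=N$, and let $b_j:=w(t_j)/\dot x_0(t_j)$. If $t_it_j>0$ we set $B_{ij}:=\sgn(t_l)\,b_l$, where $t_l$ is whichever of $t_i,t_j$ is closer to~$0$; otherwise $B_{ij}:=0$. The series
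\[
\La_1(\ep):=\sum_j\al_j\,,\qquad \La_2(\ep):=\sum_{i,j}B_{ij}\al_i\al_j
\]
converge absolutely, and our first result reads as follows.

\begin{theorem}\label{T.small}
There are $\ep_0,\de_0,C>0$ such that, if $\ep\leq\ep_0$ and $\mu\leq\de_0\ep^{1/2}$, the curves $\Ga\un$ and $\Ga\s$ are $C^1$ graphs and
\begin{equation}\label{first}
\big\|\cD-\mu\ep^{1/2}\Real(\La_1e^{-i\te})\big\|_{C^1(\TT)}\leq C(\mu\ep+\mu^2)\,.
\end{equation}
In particular, for $\mu=\ep^r$ with any $r>\frac12$,
\[
\cD(\te)=\ep^{r+\frac12}\Real(\La_1e^{-i\te})+O(\ep^{r+1}+\ep^{2r})\,.
\]
Moreover, if $0$ is not a resonance, then as $(\ep,\de)\to0$, uniformly in~$\te$,
\begin{equation}\label{second}
\cD(\te)=\cM(\te)+\tfrac12\mu^2\Imag(\La_2e^{-2i\te})+o(\mu^2)\,.
\end{equation}
\end{theorem}

The function $\cM$ is a pure first harmonic, while the correction in~\eqref{second} is a second harmonic. In Section~\ref{S.ex} we deduce from this that the error $\ep^{2r}$ is attained and that the Melnikov prediction can be wrong at leading order when $r=\frac12$.

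The main term in~\eqref{first} is that of~\cite[Theorem 1.1]{ELP}, with one amendment. In the arXiv version of that statement the phases $k_jx_0(t_j)-t_j$ are not divided by~$\ep$, although they are in the course of its proof. This factor must be kept. Thus $\La_1$ is an almost periodic function of $1/\ep$, and it may vanish for arbitrarily small~$\ep$.

Our second result concerns the other side of the threshold. It covers $\mu=\ep^r$ for all $0<r<\frac12$, and its first part also covers small amplitudes that do not depend on~$\ep$. No condition on the phases is needed. Let us write
\[
a\un:=\sum_{t_j<0}a_j\,,\qquad a\s:=\sum_{t_j>0}a_j\,.
\]

\begin{theorem}\label{T.large}
Suppose that there is at least one active resonance.
\begin{enumerate}
\item[(i)] There are $\ep_0,\mu_0,\de_1>0$ such that the manifolds cross whenever $\ep\leq\ep_0$ and $\de_1\ep^{1/2}\leq\mu\leq\mu_0$.
\item[(ii)] Assume that $0$ is not a resonance, that $\dot x_0\neq0$ on $(-\infty,0]$, that $a\un>0$, and that $b_j\neq0$ for the last active resonance $t_j<0$. Then, as $\ep,\mu\to0$ with $\de\to\infty$,
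\[
\big\{d/(\mu\ep^{1/2}):(\te,d)\in\Ga\un\big\}\longrightarrow[-a\un,a\un]
\]
in the Hausdorff distance, uniformly in $\te\in\TT$. The symmetric statement holds for $\Ga\s$.
\end{enumerate}
\end{theorem}

In the situation of item~(ii), the unstable manifold folds until it fills a band, so there is no displacement function to approximate. By (H3), the hypotheses of that item hold if the origin of time is placed shortly after an active resonance that is not preceded by a zero of~$\dot x_0$. The two theorems have the following dynamical consequence.

\begin{corollary}\label{C.entropy}
There is a constant $C_1$ such that, in the range of Theorem~\ref{T.small}, the manifolds intersect transversally whenever $|\La_1(\ep)|\geq C_1(\ep^{1/2}+\de)$. If the connection is homoclinic, then in this case, and also under the hypotheses of Theorem~\ref{T.large}(i), the period map of~\eqref{eqx} has a compact invariant set with positive topological entropy.
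\end{corollary}

The mechanism behind both theorems is that the energy jumps by $O(\mu\ep^{1/2})$ at each resonance, which shifts the phase of the perturbation at the following ones by $O(\de)$. Such jumps are well known under the name of scattering on resonance. They go back to Chirikov~\cite{Chirikov}, and a single passage is understood very precisely~\cite{Neishtadt,NS,GNO}. Maps built from these jumps are used to model repeated passages~\cite{ANV}, and averaging near separatrices in the presence of resonances, for most initial data, is the subject of~\cite{NO}. Here we need to follow every orbit of an invariant manifold through infinitely many resonances, under a perturbation whose $C^1$ norm is large when $r<1$. To this end we combine the integral equation approach to Melnikov's method~\cite{Palmer} with a norm that measures the forcing through its integrals, as in the theory of exponential dichotomies~\cite{Coppel}. The decomposition into Fourier modes with phases $kx_0(t)-t$ is taken from~\cite{ELP}.

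Theorems~\ref{T.small} and~\ref{T.large} are proved in Sections~\ref{S.small} and~\ref{S.large}, and Section~\ref{S.ex} contains the examples. In Section~\ref{S.crit} we show that the manifolds also cross at the critical exponent $r=\frac12$ if there are finitely many active resonances (Theorem~\ref{T.crit}). We do not know whether this finiteness assumption is necessary, and we do not claim that the crossings of Theorems~\ref{T.large} and~\ref{T.crit} are transverse.

\section{Proof of Theorem~\ref{T.small}}\label{S.small}

The letters $C,c$ denote positive constants independent of $\ep,\mu,\te$ and~$k$. We give the arguments for the unstable manifold; those for the stable one follow by reversing time. No restriction on $\de$ is made until Step~4.

Set $u:=\dot x_0$ and $\la_\pm:=f'(x_\pm)^{1/2}$. Both $u$ and $w$ solve the variational equation, and $u\dot w-\dot uw=1$. Since $f'(x_0(t))$ converges exponentially fast to~$\la_\pm^2$, as $t\to\pm\infty$ we have
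\begin{equation}\label{decay}
|u|+|\dot u|\leq Ce^{-\la_\pm|t|}\,,\qquad |w|+|\dot w|\leq Ce^{\la_\pm|t|}\,,\qquad \dot u/u\to\mp\la_\pm\,.
\end{equation}
By Bessel's and the Cauchy--Schwarz inequalities, (H1) implies that
\begin{equation}\label{fourier}
\sum_k\Big((1+|k|)(|q_k|+|q_k'|)+|q_k''|\Big)\leq C\,,\qquad
\sum_{|k|>k_0}|k|(|q_k|+|q_k'|)\leq Ck_0^{-1/2}
\end{equation}
at each $v$ of a given compact set, where primes are derivatives in~$v$.

For a function $h$ on an interval $J$ we write
\[
\|h\|:=\sup_J(|h|+|\dot h|)\,,\qquad [h]:=\sup_I\Big|\int_Ih\,dt\Big|\,,
\]
where $I$ ranges over the subintervals of $J$ of length at most~1. If $t'$ is the right endpoint of such an interval, integration by parts gives
\begin{equation}\label{parts}
\Big|\int_IAh\,dt\Big|\leq[h]\Big(|A(t')|+\int_I|\dot A|\,dt\Big)\,.
\end{equation}

\subsubsection*{Step 1: Uniform bounds for the phases}

Let
\[
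\vp_k(t):=kx_0(t)-t\,,\qquad m_k:=|\dot\vp_k|+|\ddot\vp_k|\,,\qquad \rho_k(t):=\min\{1,\dist(t,\cC_k)\}\,.
\]
The next lemma is a variant of the estimates in~\cite[Section 2, Step 2]{ELP}.

\begin{lemma}\label{L.phase}
The set $\cC_k$ has at most $C$ points, at mutual distances at least~$c$. Furthermore,
\[
m_k\geq c\,,\qquad |\dot\vp_k|\geq c\,m_k\rho_k\,,
\]
and $|\vp_k^{(l)}(t')|\leq Cm_k(t)$ whenever $1\leq l\leq5$ and $|t-t'|\leq1$.
\end{lemma}

\begin{proof}
Suppose that $m_k(t)\to0$ along a sequence of pairs $(k,t)$. Then $ku(t)\to1$ and $k\dot u(t)\to0$, so $\dot u(t)/u(t)\to0$. By~\eqref{decay} we may assume that $t\to t_*\in\RR$. Then $f(x_0(t_*))=\dot u(t_*)=0$, so $u(t_*)\neq0$ and $1/u(t_*)=\lim k$ is an integer. This contradicts (H3). Hence $m_k\geq c$.

The identity $\vp_k^{(3)}=f'(x_0)(\dot\vp_k+1)$ and its first two derivatives now give $|\vp_k^{(l)}|\leq Cm_k$ for $1\leq l\leq5$. In particular $|\dot m_k|\leq Cm_k$ almost everywhere, and the last assertion follows.

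Consequently there is $c_1>0$ such that, if $|\ddot\vp_k(t)|\geq m_k(t)/2$, then $|\ddot\vp_k|\geq m_k(t)/4$ on $[t-c_1,t+c_1]$. Thus the zeros of $\dot\vp_k$ are $c_1$-separated. Also, if $|\dot\vp_k(t)|\leq \min\{\frac12,\frac{c_1}4\}m_k(t)$, there is a zero within distance $4|\dot\vp_k(t)|/m_k(t)$ of~$t$. This proves the lower bound for $|\dot\vp_k|$. Finally, $u$ is strictly monotone near $\pm\infty$, so $\cC_k$ has at most two points outside a fixed compact interval.
\end{proof}

It follows that $|\gamma_j|\leq C$, so $a_j\leq Ck_j^{-4}$. Since $|uw|\leq C$, we also have $|b_j|\leq Ck_j^2$. Therefore
\begin{equation}\label{summable}
\sum_ja_j(1+|b_j|)<\infty\,,\qquad\sum_{i,j}|B_{ij}|a_ia_j<\infty\,.
\end{equation}

\subsubsection*{Step 2: Oscillatory integrals along perturbed trajectories}

In this step $X=x_0+y$ is any $C^2$ function on a closed interval $J$, possibly unbounded, with $|\dot X|+|\ddot X|\leq C$. We put $\psi_k(t):=kX(t)-t$.

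\begin{lemma}\label{L.modes}
The following statements hold.
\begin{enumerate}
\item[(i)] $[e^{i\vp_k/\ep}]\leq C\ep^{1/2}$ and $[e^{i\psi_k/\ep}]\leq C(1+|k|)(\ep^{1/2}+\sup|\dot y|)$.
\item[(ii)] For every $A\in W^{2,1}(\RR)$,
\[
\Big|\int_\RR Ae^{i\vp_k/\ep}\,dt-\ep^{1/2}\sum_{t_j\in\cC_k}\gamma_jA(t_j)e^{i\vp_k(t_j)/\ep}\Big|\leq C\ep\|A\|_{W^{2,1}}\,.
\]
\item[(iii)] Fix $k$ and $J$, with no endpoint of $J$ in $\cC_k$. If $\ep\to0$ and $\sup|\dot y|=o(\ep^{1/2})$, then
\[
\int_JAe^{i\psi_k/\ep}\,dt=\ep^{1/2}\Big(\sum_{t_j\in\cC_k\cap J}\gamma_jA(t_j)e^{i\psi_k(t_j)/\ep}+o(1)\Big)\,,
\]
uniformly over Lipschitz functions with $|A|+|\dot A|\leq Ce^{-c|t|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\ell<1$ the set $\{\rho_k<\ell\}$ is a union of boundedly many intervals, of total length at most $C\ell$. Suppose that a phase $\psi$ satisfies $|\dot\psi|\geq c\rho_k$ and $|\ddot\psi|/\dot\psi^2\leq L/\rho_k^2$ outside this set, with $L\geq1$. Integrating by parts there, we get
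\[
[e^{i\psi/\ep}]\leq C(\ell+\ep L/\ell)\,.
\]
For $\psi=\vp_k$, Lemma~\ref{L.phase} allows us to take $L=C$ and $\ell=\ep^{1/2}$. For $\psi=\psi_k=\vp_k+ky$ we take $\ell=C(1+|k|)(\ep^{1/2}+\sup|\dot y|)$, with $C$ so large that $|\dot\psi_k|\geq\frac12|\dot\vp_k|$ where $\rho_k\geq\ell$. As $|\ddot\psi_k|\leq C|k|$, we can take $L=C(1+|k|)$. If $\ell\geq1$ the claim is trivial.

(ii) Use a partition of unity at a small fixed scale. The part of the integral away from $\cC_k$ is $O(\ep\|A\|_{W^{1,1}})$ by one integration by parts. Near $t_j\in\cC_k$, let $L:=|\ddot\vp_k(t_j)|\geq c$. By Lemma~\ref{L.phase}, $(\vp_k-\vp_k(t_j))/L$ is bounded in $C^5$. Hence the equation $\vp_k=\vp_k(t_j)\pm L\tau^2/2$ defines a change of variable on a neighborhood of fixed size, with $dt/d\tau=1$ at $\tau=0$, which is bounded in $C^3$ together with its inverse. Write the new amplitude as $A(t_j)e^{-\tau^2}+F(\tau)$, so that $F(0)=0$ and $\|F''\|_{L^1}\leq C\|A\|_{W^{2,1}}$. The first summand gives the main term, because
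\[
\int_\RR e^{-\tau^2\pm iL\tau^2/2\ep}\,d\tau=\ep^{1/2}\gamma_j+O(\ep^{3/2})\,.
\]
For the second, $(F/\tau)'=\int_0^1sF''(s\tau)\,ds$ has $L^1$ norm at most $\|F''\|_{L^1}$. An integration by parts then bounds its contribution by $\ep L^{-1}\|F''\|_{L^1}$.

(iii) Fix $R\geq1$. On $\{\rho_k\geq R\ep^{1/2}\}$ we eventually have $|\dot\psi_k|\geq c\rho_k$, so this set contributes at most $C(1+|k|)\ep^{1/2}/R$. For $t=t_j+\ep^{1/2}\tau$ with $|\tau|\leq R$, we have $A(t)=A(t_j)+o(1)$ and $y(t)-y(t_j)=o(\ep)$, whence
\[
\psi_k(t)/\ep=\psi_k(t_j)/\ep+\tfrac12\ddot\vp_k(t_j)\tau^2+o(1)\,.
\]
It remains to note that $\int_{-R}^Re^{i\ddot\vp_k(t_j)\tau^2/2}d\tau\to\gamma_j$ as $R\to\infty$.
\end{proof}

We now sum over the modes. Define
\begin{gather*}
g_\te(t):=q\Big(\frac{X(t)}\ep,\dot X(t);\ep\Big)\cos\Big(\frac t\ep+\te\Big)\,,\\
\ka_j(\te):=\Real(\al_je^{-i\te})\,,\qquad \te_j:=\te-\frac{k_jy(t_j)}\ep\,.
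\end{gather*}

\begin{lemma}\label{L.force}
The following statements hold uniformly in~$\te$.
\begin{enumerate}
\item[(i)] $[g_\te]\leq C(\ep^{1/2}+\sup|\dot y|)$.
\item[(ii)] Fix $J$, with no resonant endpoint, and a real Lipschitz function $A$ with $|A|+|\dot A|\leq Ce^{-c|t|}$. If $\ep\to0$ and $\sup|\dot y|=o(\ep^{1/2})$, then
\[
\int_JAg_\te\,dt=\ep^{1/2}\Big(\sum_{t_j\in J}k_jA(t_j)\,\ka_j(\te_j)+o(1)\Big)\,.
\]
\item[(iii)] Let $p(\xi,t)$ be real and $2\pi$-periodic in $\xi$, with $p,p_\xi,p_t,p_{\xi t}$ continuous and bounded by~$L$. Then $[p(x_0/\ep,t)\cos(t/\ep+\te)]\leq CL\ep^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g_\te=\Real\big(e^{-i\te}\sum_kq_k(\dot X;\ep)e^{i\psi_k/\ep}\big)$. For (i), apply~\eqref{parts} and Lemma~\ref{L.modes}(i) to each term, and sum under the integral sign using~\eqref{fourier}. In (ii), the same argument on each unit interval shows that the modes $|k|>k_0$ contribute $O(\ep^{1/2}k_0^{-1/2})$. Apply Lemma~\ref{L.modes}(iii) to the others, observe that $q_{k_j}(\dot X(t_j);\ep)\to q_{k_j}(1/k_j;0)$, and let $k_0\to\infty$. In (iii), the Fourier coefficients of $p$ satisfy $\sum_k(|p_k(t)|+|\dot p_k(t)|)\leq CL$ for each~$t$, so it suffices to use~\eqref{parts} and the first bound in Lemma~\ref{L.modes}(i).
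\end{proof}

\subsubsection*{Step 3: The invariant manifolds}

Consider first the linear equation
\begin{equation}\label{linear}
\ddot y=f'(x_0)y+h\,.
\end{equation}
Writing $(y,\dot y)=S\,(u,\dot u)+E\,(w,\dot w)$, so that $E=u\dot y-\dot uy$, it becomes
\begin{equation}\label{SE}
\dot S=-wh\,,\qquad\dot E=uh\,.
\end{equation}
Suppose that $y,\dot y,h$ are bounded on $(-\infty,0]$ and that $(y(0),\dot y(0))=dN$. Then $E(-\infty)=0$, $S(0)=0$ and $E(0)=d$, so
\begin{equation}\label{green}
y(t)=w(t)\int_{-\infty}^tuh+u(t)\int_t^0wh\,,\qquad d=\int_{-\infty}^0uh\,.
\end{equation}
The formula for $\dot y$ is the same with $\dot w,\dot u$ in front of the integrals. Splitting the integrals into unit intervals and using~\eqref{decay} and~\eqref{parts}, we obtain
\begin{equation}\label{greenbound}
\|y\|\leq C[h]\,.
\end{equation}

\begin{proposition}\label{P.manifold}
For all small $\ep$ and $\mu$, Equation~\eqref{eqx} has a hyperbolic $2\pi\ep$-periodic solution at distance $O(\mu\ep)$ from $(x_-,0)$. One branch of its unstable manifold is a $C^1$ family of distinct solutions $x(t;\si)$, $\si\in\RR$, such that:
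\begin{enumerate}
\item[(i)] $x(t;\si+2\pi)=x(t-2\pi\ep;\si)$, and $\partial_\si(x,\dot x)$ is nonzero and bounded as $t\to-\infty$.
\item[(ii)] Each of them meets $\Si$ for the first time at an instant $t_0(\si)$, transversally, and $y(t):=x(t+t_0(\si);\si)-x_0(t)$ satisfies $\|y\|\leq C\mu\ep^{1/2}$ on $(-\infty,0]$.
\end{enumerate}
\end{proposition}

\begin{proof}
To simplify the notation we take $x_-=0$ and write $\la:=\la_-$, $v:=\dot x$. Near the origin we perform one step of averaging, replacing $v$ by
\[
\tilde v:=v-\mu\ep\,q(x/\ep,v;\ep)\sin(t/\ep)\,.
\]
The equation becomes
\[
\dot x=\tilde v+\mu\ep q\sin\frac t\ep\,,\qquad
\dot{\tilde v}=f(x)-\mu\Big(vq_\xi+\ep q_v\big(f(x)+\mu q\cos\tfrac t\ep\big)\Big)\sin\frac t\ep\,.
\]
Let $z=(z_+,z_-)$ be linear coordinates in the $(x,\tilde v)$-plane that diagonalize the unperturbed saddle, with the connection leaving through $z_+>0$. As a function of $(x,\tilde v,t)$, the old variable satisfies $\partial_xv=O(\mu)$ and $\partial_{\tilde v}v=1+O(\mu\ep)$. Therefore $\dot z_\pm=\pm\la z_\pm+R_\pm(z,t)$, where
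\begin{equation}\label{remainder}
|R|\leq C(|z|^2+\mu|z|+\mu\ep)\,,\qquad |D_zR|\leq C(\ep+\mu)\quad\text{if }|z_\pm|\leq2\ep\,.
\end{equation}
The second bound holds because the only term of $D_zR$ with a factor $1/\ep$ is a multiple of $\mu vq_{\xi\xi}/\ep$, and $v=O(\ep)$ in this box.

In the variable $z/\ep$ we thus have a perturbation of a linear saddle on a fixed box, of size $O(\ep+\mu)$ in $C^1$ uniformly in~$t$. The Lyapunov--Perron construction, which uses no time derivatives of~$R$, gives the following. Exactly one solution stays in the box for all times, and it is periodic, hyperbolic and of size $O(\mu\ep)$. At each time, its local unstable manifold is a $C^1$ graph over the $z_+$-axis on which $z_-=o(\ep)$, and solutions on it move away from the periodic one exponentially. We take the branch on which $z_+$ increases to~$\ep$. The period map acts on this open half-line without fixed points, so it can be parametrized as in~(i).

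Fix a small $\nu>0$. In the region $\{\ep\leq z_+\leq\nu,\ |z_-|\leq z_+\}$, the bound~\eqref{remainder} gives $|R|\leq\frac12\la z_+$. Hence $\dot z_+\geq\frac12\la z_+$ there, and the field points inwards on the sides $|z_-|=z_+$. Every solution of the branch therefore reaches $z_+=\nu$ at some time $t_\nu$, having stayed in $\{|z_\pm|\leq\nu\}$ until then.

Now let $\ep,\mu\to0$. Since~\eqref{eqx} is an $O(\mu)$ perturbation in the uniform norm, every limit point of the translates $x(t_\nu+\cdot\,;\si)$ is an unperturbed solution that stays in $\{|z_\pm|\leq\nu\}$ in the past and has $z_+=\nu$ at time~$0$. There is only one such solution, a translate of~$x_0$. So the convergence holds on compact time intervals, uniformly in~$\si$. It follows that each solution has a transverse first intersection with $\Si$, close to~$Z$, and that $\limsup\|y\|\leq C\nu$. As $\nu$ is arbitrary, $\|y\|=o(1)$.

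Finally, $y$ solves~\eqref{linear} with
\begin{equation}\label{h}
h=\mu g_\te+O(y^2)\,,\qquad\te=t_0/\ep\,.
\end{equation}
By~\eqref{greenbound} and Lemma~\ref{L.force}(i), $\|y\|\leq C(\mu\ep^{1/2}+\mu\|y\|+\|y\|^2)$, and the last two terms can be absorbed in the left-hand side.
\end{proof}

The map $\si\mapsto(\te(\si),d(\si))$ is $C^1$ and injective, and adding $2\pi$ to $\si$ adds $(2\pi,0)$ to its value. Hence $\Ga\un$ is a simple closed curve of degree one, as stated in the Introduction. The next result says that its orbits obey a system of kicks, whatever the size of~$\de$.

\begin{proposition}\label{P.kicks}
Assume that $0$ is not a resonance. Fix a nonresonant time $t\leq0$ and a resonance $t_i<0$. As $\ep,\mu\to0$, uniformly on $\Ga\un$,
\begin{align}
E(t)&=\mu\ep^{1/2}\Big(\sum_{t_j<t}\ka_j(\te_j)+o(1)\Big)\,,\label{kickE}\\
\te_i&=\te+\de\Big(\sum_jB_{ij}\ka_j(\te_j)+o(1)\Big)\,.\label{kickte}
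\end{align}
On $\Ga\s$ the same formulas hold for $t\geq0$ and $t_i>0$, with $-\sum_{t_j>t}$ in~\eqref{kickE}.
\end{proposition}

\begin{proof}
Since $\|y\|\leq C\mu\ep^{1/2}=o(\ep^{1/2})$, we can insert~\eqref{h} in~\eqref{SE} and~\eqref{green} and apply Lemma~\ref{L.force}(ii). The term $O(y^2)$ contributes $O(\mu^2\ep)$. For~\eqref{kickE} we take $A=u$, so that $k_jA(t_j)=1$. For~\eqref{kickte} we use that $k_iy(t_i)=\int_{-\infty}^0Ah$, where $A=b_iu$ on $(-\infty,t_i]$ and $A=w$ on $[t_i,0]$. This function is Lipschitz and $k_jA(t_j)=-B_{ij}$.
\end{proof}

\subsubsection*{Step 4: Expansion of the displacement function}

From now on $\de\leq\de_0\leq1$, so $\|y/\ep\|\leq C\de$. Let $g^0_\te$ be the function $g_\te$ with $X$ replaced by~$x_0$. For every phase $\vartheta$ we have
\begin{equation}\label{compare}
[g_\vartheta-g^0_\vartheta]\leq C\mu\,,\qquad
\big[q_\xi(X/\ep,\dot X;\ep)\cos(t/\ep+\vartheta)\big]\leq C\ep^{1/2}\,.
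\end{equation}
Indeed, replacing $\dot X$ by $u$ changes $g_\vartheta$ by $O(\mu\ep^{1/2})$. The rest of the difference is covered by Lemma~\ref{L.force}(iii) with $p=q(\xi+y/\ep,u;\ep)-q(\xi,u;\ep)$, for which $L=C\de$. The second bound is the same lemma with $p=q_\xi(\xi+y/\ep,\dot X;\ep)$ and $L=C$. Both cases use three derivatives of~$q$. From~\eqref{green}, \eqref{h} and~\eqref{compare} we infer that
\begin{equation}\label{dC0}
d=\mu\int_{-\infty}^0ug^0_\te\,dt+O(\mu^2)\,.
\end{equation}

Next we differentiate $X(t)=x(t+t_0(\si);\si)$ with respect to $\si$, denoting the derivatives of $\te$ and $d$ by primes. The function $Y:=\partial_\si X$ has $\|Y\|<\infty$ and $(Y(0),\dot Y(0))=d'N$. It solves~\eqref{linear} with $h=\mu\te'g_{\te+\pi/2}+h_1$, where
\[
h_1:=\big(f'(X)-f'(x_0)\big)Y+\mu\big(\ep^{-1}q_\xi Y+q_v\dot Y\big)\cos(t/\ep+\te)\,.
\]
By~\eqref{parts} and~\eqref{compare}, $[h_1]\leq C\de\|Y\|$. If $\de_0$ is small, \eqref{greenbound} therefore gives
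\[
\|Y\|\leq C\mu\ep^{1/2}|\te'|\,.
\]
If $\te'$ vanished somewhere, we would have $\partial_\si x=Y-\ep\te'\dot X\equiv0$, contradicting Proposition~\ref{P.manifold}(i). So $\Ga\un$ is a $C^1$ graph and we may take $\si=\te$. Then $[h_1]\leq C\de\mu\ep^{1/2}=C\mu^2$, and~\eqref{green} and~\eqref{compare} yield
\[
d'=\mu\int_{-\infty}^0ug^0_{\te+\pi/2}\,dt+O(\mu^2)\,.
\]
Combining this and~\eqref{dC0} with their analogs for $\Ga\s$, we get $\|\cD-\cM\|_{C^1(\TT)}\leq C\mu^2$.

To evaluate $\cM$, we replace $q(\cdot,\cdot;\ep)$ by $q(\cdot,\cdot;0)$, which changes the integral by $O(\ep)$, and apply Lemma~\ref{L.modes}(ii) to the amplitudes $uq_k(u;0)$. Their $W^{2,1}$ norms are summable by~\eqref{decay} and~\eqref{fourier}. Hence
\begin{equation}\label{Mel}
\cM(\te)=\mu\ep^{1/2}\Real(\tilde\La_1e^{-i\te})\,,\qquad\tilde\La_1=\La_1+O(\ep^{1/2})\,,
\end{equation}
with $\tilde\La_1$ independent of~$\te$. This proves~\eqref{first}.

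It remains to identify the error in~\eqref{dC0}. Up to $O(\mu^2\ep^{1/2})$, it equals
\[
\mu\de\Real\Big(e^{-i\te}\sum_k\int_{-\infty}^0A_ke^{i\vp_k/\ep}\,dt\Big)\,,\qquad A_k:=u\,q_k(u;\ep)\,\frac{e^{iky/\ep}-1}\de\,.
\]
Here $|A_k|+|\dot A_k|\leq Ce^{\la_-t}|k|(|q_k|+|q_k'|)$, with the coefficients evaluated at $u(t)$. By~\eqref{fourier}, \eqref{parts} and Lemma~\ref{L.modes}(i), the modes $|k|>k_0$ contribute $O(\mu^2k_0^{-1/2})$. By Lemma~\ref{L.modes}(iii), applied with the unperturbed phases, the others contribute
\[
\mu^2\Big(\sum_{t_i<0,\ |k_i|\leq k_0}\frac{\ka_i(\te_i)-\ka_i(\te)}\de+o(1)\Big)\,.
\]
For each fixed $j$ we have $\te_j-\te=O(\de)$. So, by~\eqref{kickte} and~\eqref{summable}, the $i$th summand is $\ka_i'(\te)\sum_jB_{ij}\ka_j(\te)+o(1)$ as $(\ep,\de)\to0$. Adding the stable part and letting $k_0\to\infty$, we find
\[
\frac{\cD-\cM}{\mu^2}=\sum_{i,j}B_{ij}\ka_i'\ka_j+o(1)=\frac12\frac d{d\te}\sum_{i,j}B_{ij}\ka_i\ka_j+o(1)\,,
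\]
because $B_{ij}$ is symmetric. Since $\ka_i\ka_j-\frac12\Real(\al_i\al_je^{-2i\te})$ does not depend on~$\te$, this is~\eqref{second}. Theorem~\ref{T.small} is proved.

\section{Proof of Theorem~\ref{T.large}}\label{S.large}

It is enough to prove that the conclusions hold eventually along any sequence with $\ep,\mu\to0$ and $\de\to\infty$, and we fix such a sequence. We call $d/(\mu\ep^{1/2})$ the {\em height}\/ of a point $(\te,d)$. We always take a nonresonant origin of time. By~\eqref{kickE}, the heights on $\Ga\un$ and $\Ga\s$ are then bounded in absolute value by $a\un+o(1)$ and $a\s+o(1)$, respectively.

We will use three elementary facts.
\begin{enumerate}
\item[(a)] Whether the manifolds cross does not depend on the origin of time. Indeed, for small $\mu$ the flow embeds a fixed annular neighborhood of the two curves of one section into any other section, and maps these curves onto the corresponding ones.
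\item[(b)] The solution $x_0$ is even about any zero of $u$. So $u$ has exactly one zero if the connection is homoclinic, and none otherwise. Since $\frac d{dt}(w/u)=u^{-2}$, the numbers $b_j$ increase strictly with $t_j$ on each component of $\{u\neq0\}$.
\item[(c)] A component of $\{u\neq0\}$ that contains an active resonance contains at least two with the same~$k_j$. This is because $u$ tends to zero at both ends, it crosses the level $1/k_j$ transversally, and being active depends only on~$k_j$.
\end{enumerate}

\subsubsection*{Step 1: Solutions that pass on a given side of a manifold}

Fix $T>0$ with $\pm T$ nonresonant. For a solution $x$ of~\eqref{eqx} on $[-T,T]$ we put $y:=x-x_0$, with no time shift, and
\[
\zeta(t)=(\zeta_1(t),\zeta_2(t)):=\frac{(S(t),E(t))}{\mu\ep^{1/2}}\,.
\]
Suppose that $\zeta(-T)=(\si,e_0)$ stays in a bounded set. Gronwall's inequality gives $\|y\|=O(\mu)$. Then~\eqref{SE} and Lemma~\ref{L.force}(i) improve this to $\|y\|=O(\mu\ep^{1/2})$, as at the end of the proof of Proposition~\ref{P.manifold}. Let
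\[
\te_j:=-k_jy(t_j)/\ep\,,\qquad K_j:=\ka_j(\te_j)\in[-a_j,a_j]\,,\qquad V_j:=(-b_j,1)\,.
\]
Apply Lemma~\ref{L.force}(ii) with $A=w$, with $A=u$, and with the function equal to $b_iu-w$ before $t_i$ and to zero afterwards. For each fixed $t_i\in(-T,0)$ we obtain
\begin{align}
\zeta(0)&=(\si,e_0)+\sum_{-T<t_j<0}K_jV_j+o(1)\,,\label{zeta}\\
-\te_i/\de&=\si+b_ie_0+\sum_{-T<t_j<t_i}(b_i-b_j)K_j+o(1)\,.\label{phases}
\end{align}
At $t=0$ the solution is at $Z+S(0)(u(0),\dot u(0))+E(0)N$, and for $t=o(1)$ its velocity in the plane is $(u(0),\dot u(0))+o(1)$. It therefore meets $\Si$ at a time $t_0=\ep\te=O(\mu\ep^{1/2})$, at a point $(\te,d)$ that we call its {\em trace}. The trace depends continuously on the initial data, and
\begin{equation}\label{trace}
-\te/\de=\zeta_1(0)+o(1)\,,\qquad d/(\mu\ep^{1/2})=\zeta_2(0)+o(1)\,.
\end{equation}

\begin{lemma}\label{L.side}
Fix $e_0$ with $|e_0|>\sum_{t_j<-T}a_j$. Eventually, for all $|\si|\leq1$, the trace lies above $\Ga\un$ if $e_0>0$ and below $\Ga\un$ if $e_0<0$.
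\end{lemma}

\begin{proof}
Let $e_0>0$, and consider the data $\zeta(-T)=(\si,e_1)$ with $e_0\leq e_1\leq e_0+2\sum_ja_j$. For the largest value of $e_1$ the trace lies above $\Ga\un$, by~\eqref{zeta} and~\eqref{trace}. So it suffices to show that none of these traces lies on~$\Ga\un$.

The unperturbed energy $H:=\frac12\dot x^2-\int_{x_-}^xf$ satisfies $H=E+O(y^2+\dot y^2)$ and $\dot H=O(\mu)$. At time $-T$ it equals $\mu\ep^{1/2}(e_1+o(1))$. If the trace were on $\Ga\un$, formula~\eqref{kickE} would give $|H|\leq\mu\ep^{1/2}(\sum_{t_j<-T}a_j+o(1))$ at time $t_0-T$. These two values differ by $O(\mu|t_0|)=o(\mu\ep^{1/2})$, which is a contradiction. The case $e_0<0$ is symmetric.
\end{proof}

\subsubsection*{Step 2: Prescribing the kicks}

Because $\de$ is large, a small change in one kick makes the next phase turn many times. We exploit this by a nested intervals argument, in the spirit of the anti-integrable limit~\cite{AA}. It only uses continuity, so it does not matter that~\eqref{phases} determines $\te_i$ with a possibly unbounded error.

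Let $0\leq\tau<T$ be such that $u\neq0$ on $[-T,-\tau]$. This interval contains finitely many active resonances, which we label $t_1<\dots<t_n$, and we assume $n\geq1$. With $e_0$ fixed, $K_1,\dots,K_n$ are continuous functions of $\si$. We also set $K_0(\si):=\si$. Given positive numbers $\eta_0,\dots,\eta_n$, we say that a compact interval $I\subset[0,\eta_0]$ has {\em level}~$i$ if $K_i(I)$ has length $\eta_i$ and $K_j(I)$ has length at most $\eta_j$ for all $j<i$. Thus $[0,\eta_0]$ has level~0.

\begin{lemma}\label{L.steer}
For any $0<\eta'\leq\min\{1,a_1,\dots,a_n\}$ there are $\eta_0,\dots,\eta_n\in(0,\eta']$ for which the following holds eventually.
\begin{enumerate}
\item[(i)] If $I$ has level $i<n$, then every compact interval $J\subset[-a_{i+1},a_{i+1}]$ is the image under $K_{i+1}$ of a compact subinterval of~$I$. This subinterval has level $i+1$ if $J$ has length $\eta_{i+1}$.
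\item[(ii)] If $\tau=0$, $b_n\neq0$ and $I$ has level $n$, then the angle $\te$ of the trace takes all values in $\TT$ as $\si$ ranges over~$I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eta_j:=\eta'\nu^{n-j}$ with $\nu$ small. By~\eqref{phases}, $-\te_{i+1}/\de$ is, up to $o(1)$, an affine function of $K_0,\dots,K_i$ with fixed coefficients. The coefficient of $K_i$ is 1 if $i=0$ and $b_{i+1}-b_i>0$ otherwise. If $\nu$ is small enough, this affine function oscillates by at least $c\eta_i$ on any interval $I$ of level~$i$. Since $\de\to\infty$, the interval $\te_{i+1}(I)$ eventually has length greater than $2\pi$, so $K_{i+1}(I)=[-a_{i+1},a_{i+1}]$. Item~(i) now follows from the intermediate value theorem. For~(ii) we argue in the same way with $-\te/\de=\si-\sum_{j=1}^nb_jK_j+o(1)$, which follows from~\eqref{zeta} and~\eqref{trace}.
\end{proof}

We can now prove item~(ii) of the theorem. Given a small $\eta>0$, choose $T$ with $\sum_{t_j<-T}a_j<\eta$, and take $\tau=0$, $\eta'\leq\eta/n$ and $e_0=\pm2\eta$. For any $h\in[-a\un,a\un]$, Lemma~\ref{L.steer} provides an interval of level~$n$ on which $|K_j-ha_j/a\un|\leq\eta'$ for $1\leq j\leq n$. The corresponding traces cover all the angles and have heights within $5\eta$ of~$h$. By Lemma~\ref{L.side}, they lie above $\Ga\un$ for one sign of $e_0$ and below it for the other. Hence, over every $\te$, the curve $\Ga\un$ has a point whose height is within $5\eta$ of~$h$. Together with the bound $a\un+o(1)$ for the heights, this proves~(ii).

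\subsubsection*{Step 3: The manifolds cross}

Assume that $u\neq0$ on $(-\infty,0)$, so that the negative resonances can only accumulate at $0$ and at $-\infty$. For $0<h<a\un$ we distribute a total weight $h$ among them, giving priority to those closest to~$0$:
\[
\om_j:=\min\Big\{a_j,\ \Big(h-\sum_{t_j<t_i<0}a_i\Big)_+\Big\}\,.
\]
Then $\sum_j\om_j=h$, and there is an active resonance $t_m$ such that $0<\om_m\leq a_m$, $\om_j=0$ for $t_j<t_m$, and $\om_j=a_j$ for $t_m<t_j<0$. Define
\[
P\un(h):=\sum_{t_j<0}\om_jV_j\,,\qquad Q\un(h):=\Big\{\sum_{t_j<0}s_jV_j:|s_j|\leq\om_j\Big\}\,.
\]
By~\eqref{summable}, $Q\un(h)$ is a compact subset of the strip $\{|\zeta_2|\leq h\}$. It meets the boundary of the strip only at the points $\pm P\un(h)$.

\begin{lemma}\label{L.path}
Let $0<h<a\un$ and $\eta>0$, and choose one of the two sides of $\Ga\un$. Eventually there is a continuous path of solutions, with traces on that side of $\Ga\un$, along which $\zeta(0)$ stays within $6\eta$ of $Q\un(h)$ and runs from within $6\eta$ of $-P\un(h)$ to within $6\eta$ of $P\un(h)$.
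\end{lemma}

\begin{proof}
Choose $T$ and $\tau>0$ so that $-T<t_m<-\tau$ and the sum of $a_j|V_j|$ over the negative resonances outside $[-T,-\tau]$ is less than~$\eta$. Take $e_0=\pm2\eta$ according to the side, so that Lemma~\ref{L.side} applies. Label the active resonances in $[-T,-\tau]$ as in Step~2, and use Lemma~\ref{L.steer} with $\eta'\leq\om_m$ so small that $\eta'(1+\sum_{j=1}^n|V_j|)\leq\eta$.

We first obtain an interval of level $m-1$ on which $|K_j|\leq\eta'$ for $0\leq j<m$. It has a subinterval $I$ with $K_m(I)=[-\om_m,\om_m]$. By~\eqref{zeta}, $\zeta(0)$ is within $6\eta$ of $Q\un(h)$ for all $\si\in I$. Inside $I$ there are two intervals of level $m$ on which $K_m$ is within $\eta'$ of $\om_m$ and of $-\om_m$, respectively. Continuing from them, we find $\si_\pm\in I$ with $|K_j(\si_\pm)\mp\om_j|\leq\eta'$ for $m\leq j\leq n$. The segment from $\si_-$ to $\si_+$ gives the desired path.
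\end{proof}

If $u\neq0$ on $(0,\infty)$, we can instead start at time $T$ and integrate backwards. This gives the same lemma for $\Ga\s$, with $0<h<a\s$ and with $P\s(h)$, $Q\s(h)$ defined by the positive resonances, again giving priority to those closest to~$0$. (The sum in~\eqref{zeta} changes sign, which does not matter because $Q\s(h)$ is symmetric.)

To prove item~(i) of the theorem it suffices to find a point that lies below $\Ga\un$ and above $\Ga\s$, and another one that lies above $\Ga\un$ and below~$\Ga\s$. Indeed, if $\Ga\un$ had no points above $\Ga\s$, the connected region above $\Ga\s$ would lie entirely above $\Ga\un$; the same is true with the sides exchanged.

If the connection is heteroclinic, we choose the origin of time so that $a\un>a\s$. If it is homoclinic, we put the origin at the zero of~$u$.

\subsubsection*{First case: $a\un\neq a\s$}
By symmetry we may assume that $a\s<h<a\un$ for some~$h$. Apply Lemma~\ref{L.path} with $6\eta<h-a\s$. One end of the path has its trace above $\Ga\s$ and the other one below $\Ga\s$. Since the side of $\Ga\un$ is at our disposal, we get both points.

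\subsubsection*{Second case: $a\un=a\s>0$}
The function $P\un$ is continuous and piecewise linear on $(0,a\un)$, with derivative $(-b_m,1)$. As $h$ grows, $t_m$ moves towards $-\infty$, so $b_m$ is nonincreasing by~(b), and it is not constant by~(c). For $P\s$, the corresponding resonance moves towards $+\infty$, so $b_m$ is nondecreasing. We can therefore fix $h$ with $P\un(h)\neq P\s(h)$.

Choose any side of $\Ga\un$ and any side of $\Ga\s$, and consider the two planar paths described by $\zeta(0)$ in Lemma~\ref{L.path} and in its stable version. Extend each of them by a vertical ray going up from its upper end and a vertical ray going down from its lower end. For small~$\eta$, the upper rays and the lower rays are in opposite horizontal order, so the extended paths intersect. The rays issuing from $\pm P\un(h)$ are at a positive distance from $Q\s(h)$ and from the rays issuing from $\pm P\s(h)$, and vice versa. Hence, for small $\eta$, the original paths intersect.

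A common value of $\zeta(0)$ determines a single solution, whose trace lies on the chosen side of $\Ga\un$ and on the chosen side of~$\Ga\s$. This provides both points and completes the proof of Theorem~\ref{T.large}.

\subsubsection*{Step 4: Proof of Corollary~\ref{C.entropy}}

If $C_1$ is large, \eqref{first} shows that $\cD/(\mu\ep^{1/2}|\La_1|)$ is within $\frac12$ of $\cos(\te-\arg\La_1)$ in the $C^1$ norm. So $\cD$ changes sign and its zeros are simple, which proves the first claim.

For the second we use the theorem of Burns and Weiss~\cite{BW}. Suppose that the stable and unstable manifolds of a hyperbolic fixed point of a $C^1$ surface diffeomorphism contain compact arcs, neither passing through an endpoint of the other, with nonzero oriented intersection number. Then the map has positive topological entropy on a compact invariant set. (The construction takes place near the pieces of the manifolds that join the fixed point to the arcs, so the behavior of~\eqref{eqx} far from the connection is irrelevant.)

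Assume that the manifolds cross, and lift $\Ga\un,\Ga\s$ to $\RR\times[-d_0,d_0]$. Take an arc $W$ of the lift of $\Ga\un$, contained in $\{\te>0\}$, whose endpoints are on opposite sides of the lift of~$\Ga\s$. Let $\Psi(\te,d)$ be the position in the phase plane, at time~$0$, of the solution that is at $Z+dN$ at time $\ep\te$. The map $\Psi$ is a local diffeomorphism and is injective on~$W$, so it embeds a neighborhood $U$ of~$W$. Cover the intersection of $W$ with the lift of $\Ga\s$ by finitely many disjoint subarcs of this lift, contained in $U$ and with endpoints outside~$W$. Their intersection numbers with $W$ add up to $\pm1$, so one of them, $W'$, has a nonzero intersection number. The theorem of Burns and Weiss applies to the period map and the arcs $\Psi(W)$, $\Psi(W')$.

\section{An example: Systems with two active resonances}\label{S.ex}

By fact~(c), the simplest nontrivial systems have exactly two active resonances. They already show that Theorem~\ref{T.small} is sharp, and for them the crossing can be established with no relation at all between the parameters.

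\begin{proposition}\label{P.two}
Suppose that there are exactly two active resonances, and choose a nonresonant origin of time with $t_1<0<t_2$.
\begin{enumerate}
\item[(i)] There are $c>0$ and a sequence $\ep_n\to0$ such that, for $\ep=\ep_n$ and all $\de\leq c$,
\[
\inf_{\La\in\mathbb C}\ \sup_\te\big|\cD(\te)-\Real(\La e^{-i\te})\big|\geq c\mu^2\,.
\]
\item[(ii)] The manifolds cross for all sufficiently small $\ep>0$ and $\mu>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (b) and (c), $\{t_1,t_2\}=\cC_k$ for some~$k$, and $b_1<b_2$. We have
\[
\La_1=\al_1+\al_2\,,\qquad\La_2=-b_1\al_1^2+b_2\al_2^2=(b_2-b_1)\al_1^2+b_2(\al_2-\al_1)\La_1\,.
\]
The phase $\vp_k$ is strictly monotone on $[t_1,t_2]$, so the argument of $\al_2/\al_1$ is a nonconstant affine function of $1/\ep$. Hence $|\La_2|=|b_1|a_1^2+|b_2|a_2^2>0$ along a sequence $\ep_n\to0$. Item~(i) follows by taking the second Fourier coefficient in~\eqref{second}.

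The last expression for $\La_2$ shows that $|\La_1|+|\La_2|\geq c$ for all~$\ep$. By~\eqref{second} and~\eqref{Mel}, as $(\ep,\de)\to0$ the function $\cD/\mu^2$ is within $o(1)$ of
\[
\de^{-1}\Real(\tilde\La_1e^{-i\te})+\tfrac12\Imag(\La_2e^{-2i\te})\,.
\]
This function has zero mean, and its $L^1$ norm is bounded below because one of its Fourier coefficients is. So its maximum and minimum are bounded away from zero, and $\cD$ changes sign when $\ep$ and $\de$ are small. Large values of $\de$ are covered by Theorem~\ref{T.large}, and the remaining ones by Theorem~\ref{T.crit} below.
\end{proof}

For $\mu=\ep^r$ with $r>\frac12$, item~(i) shows that the error $\ep^{2r}$ cannot be reduced. For $\mu=\de\ep^{1/2}$ with a small fixed $\de$, which is the case $r=\frac12$ for the perturbation $\de q$, it shows that $\cD-\cM$ is not $o(\ep^{r+1/2})$. A homoclinic system to which the proposition applies is
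\[
\ddot x=x-\frac{x^3}8+\mu(1+\dot x)\sin\frac x\ep\cos\frac t\ep\,.
\]
Here $x_0$ is a translate of $4/\cosh t$, the critical values of $\dot x_0$ are $\pm2$, and $q_k(1/k)\neq0$ only for $k=1$. By the argument of Section~\ref{S.large}, Step~4, this equation has positive topological entropy for all small $\ep,\mu>0$.

Another instance is the equation derived in~\cite[Section 3]{ELP} for a charge in an electromagnetic wave,
\[
\ddot x=\sin x+2\mu\sin\frac x\ep\cos\frac t\ep\,,
\]
with the connection $x_0(t)=4\arctan e^t$ from $0$ to $2\pi$. Since $u=2/\cosh t$, the active resonances are $t=\mp\ell$ with $\ell:=\log(2+\sqrt3)$, where $x_0=\frac\pi3$ and $\frac{5\pi}3$. Moreover, $w/u=\frac18(t+\sinh t\cosh t)$. Setting
\[
a:=\Big(\frac{4\pi}{\sqrt3}\Big)^{1/2}\,,\qquad b:=\frac{\ell+2\sqrt3}8\,,\qquad\chi:=\frac{2\pi/3-\ell}\ep-\frac\pi4\,,\qquad\vartheta:=\te-\frac\pi\ep\,,
\]
we get $\al_{1,2}=-iae^{i\pi/\ep}e^{\mp i\chi}$ and $b_{1,2}=\mp b$. Therefore, as $(\ep,\de)\to0$,
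\[
\cD=-2a\,\mu\ep^{1/2}\cos\chi\,\sin\vartheta+a^2b\,\mu^2\cos2\chi\,\sin2\vartheta+O(\mu\ep)+o(\mu^2)\,,
\]
where the term $O(\mu\ep)$ is a first harmonic. The leading coefficient vanishes along a sequence $\ep\to0$, and on that sequence $|\cos2\chi|=1$. When $\mu=\ep^r$ with $0<r<\frac12$, both manifolds fill the band $|d|\leq a\ep^{r+1/2}$ in the sense of Theorem~\ref{T.large}(ii).

\section{Perturbations of critical size}\label{S.crit}

When $\de$ is of order one, the system of kicks in Proposition~\ref{P.kicks} is neither close to the identity nor strongly expanding. If it has finitely many terms, as happens when $q(\xi,v;0)$ is a trigonometric polynomial in~$\xi$, it is a composition of entire maps. That entire maps tend to have no saddle connections is an observation of Ushiki~\cite{Ushiki}. We use a growth argument to the same effect.

\begin{theorem}\label{T.crit}
Suppose that the set of active resonances is finite and nonempty. For any $0<\de_-\leq\de_+$ there is $\ep_0>0$ such that the manifolds cross whenever $\ep\leq\ep_0$ and $\de_-\leq\de\leq\de_+$. In particular, they cross for $\mu=\ep^{1/2}$ and all small~$\ep$.
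\end{theorem}

\begin{proof}
Choose a nonresonant origin of time after all the active resonances $t_1<\dots<t_n$. By compactness, it suffices to consider a sequence $\ep\to0$ along which $\de\to\de_*>0$ and $\al_j\to\al_j^*\neq0$. By Proposition~\ref{P.kicks}, the heights on $\Ga\s$ tend to zero, while on $\Ga\un$
\[
\te_i=\te_1-\de\sum_{j<i}(b_i-b_j)\ka_j(\te_j)+o(1)\,.
\]
Define entire functions of $\vartheta$ recursively by
\[
\Theta_i:=\vartheta-\de_*\sum_{j<i}(b_i-b_j)F_j\,,\qquad F_i:=|\al_i^*|\cos(\Theta_i-\arg\al_i^*)\,,
\]
and let $F:=F_1+\dots+F_n$. By induction on $i$ and~\eqref{kickE}, the height of a point of $\Ga\un$ is $F(\te_1)+o(1)$. The phase $\te_1$ takes all values, since it increases by $2\pi$ when we go once around $\Ga\un$. So it is enough to show that $F$ takes both signs on~$\RR$.

We may assume that $b_i\neq b_{i+1}$ for all~$i$. Indeed, by (b) and (c), equality can only occur for the pair that surrounds the zero of~$u$, and then $b_{i-1}<b_i=b_{i+1}<b_{i+2}$. In this case $\Theta_i=\Theta_{i+1}$, so we can merge the two terms into one with amplitude $\al_i^*+\al_{i+1}^*$, and delete it if this amplitude is zero. The resulting list is nonempty, has distinct consecutive $b_j$, and defines the same function~$F$.

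Let $\mathsf T(G)$ denote the Nevanlinna characteristic of an entire function $G$, as a function of the radius. Clunie's theorem~\cite{Clunie} states that $\mathsf T(G_1\circ G_2)/\mathsf T(G_2)\to\infty$ if $G_1$ and $G_2$ are transcendental entire functions. We claim that $F_i$ is transcendental and that $\mathsf T(F_j)=o(\mathsf T(F_i))$ for $j<i$. This is clear for $i=1$. If it holds for $i$, then $\mathsf T(\Theta_{i+1})/\mathsf T(F_i)\to1$, because the coefficient of $F_i$ in $\Theta_{i+1}$ is nonzero. So $\Theta_{i+1}$ is transcendental, and Clunie's theorem gives the claim for $i+1$. It follows that $\mathsf T(F)/\mathsf T(F_n)\to1$, and hence $F$ does not vanish identically on~$\RR$.

Finally, the curve $\vartheta\mapsto(\Theta_n(\vartheta),F(\vartheta))$ in the cylinder $\TT\times\RR$ is the image of the circle $\{p=0\}$ under a composition of the maps
\[
(\te,p)\mapsto\big(\te,\,p+\Real(\al_j^*e^{-i\te})\big)\,,\qquad(\te,p)\mapsto\big(\te-\de_*(b_{j+1}-b_j)p,\,p\big)\,.
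\]
These are diffeomorphisms that preserve the integral of $p\,d\te$ over closed curves. Thus our curve is simple, goes once around the cylinder, and satisfies $\oint p\,d\te=0$. If $F$ did not change sign, this integral would be, up to sign, the area between the curve and $\{p=0\}$, which is positive because $F\not\equiv0$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANV} A.V. Artemyev, A.I. Neishtadt, A.A. Vasiliev, A map for systems with resonant trappings and scatterings, arXiv:1904.02973.

\bibitem{AA} S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Physica D 43 (1990) 199--219.

\bibitem{BFGS} I. Baldom\'a, E. Fontich, M. Guardia, T.M. Seara, Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results, J. Differential Equations 253 (2012) 3304--3439.

\bibitem{BSM} I. Baldom\'a, T.M. Seara, R. Moreno, Splitting of separatrices for rapid degenerate perturbations of the classical pendulum, arXiv:2302.07705.

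\bibitem{BW} K. Burns, H. Weiss, A geometric criterion for positive topological entropy, Comm. Math. Phys. 172 (1995) 95--118.

\bibitem{Chirikov} B.V. Chirikov, The passage of a nonlinear oscillatory system through resonance, Sov. Phys. Dokl. 4 (1959) 390--394.

\bibitem{Clunie} J. Clunie, The composition of entire and meromorphic functions, in {\em Mathematical essays dedicated to A.J. Macintyre}, Ohio Univ. Press, 1970, pp. 75--92.

\bibitem{Coppel} W.A. Coppel, {\em Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem{ELP} A. Enciso, A. Luque, D. Peralta-Salas, Stationary phase methods and the splitting of separatrices, arXiv:1803.07845.

\bibitem{GNO} Y. Gao, A. Neishtadt, A. Okunev, On phase at a resonance in slow-fast Hamiltonian systems, arXiv:2212.13293.

\bibitem{GS} M. Guardia, T.M. Seara, Exponentially and non-exponentially small splitting of separatrices for the pendulum with a fast meromorphic perturbation, Nonlinearity 25 (2012) 1367--1412.

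\bibitem{Neishtadt} A.I. Neishtadt, Scattering by resonances, Celest. Mech. Dyn. Astron. 65 (1997) 1--20.

\bibitem{NO} A. Neishtadt, A. Okunev, Averaging and passage through resonances in two-frequency systems near separatrices, arXiv:2108.08540.

\bibitem{NS} A. Neishtadt, T. Su, On asymptotic description of passage through a resonance in quasi-linear Hamiltonian systems, arXiv:1209.3397.

\bibitem{Palmer} K.J. Palmer, Exponential dichotomies and transversal homoclinic points, J. Differential Equations 55 (1984) 225--256.

\bibitem{Ushiki} S. Ushiki, Sur les liaisons-cols des syst\`emes dynamiques analytiques, C. R. Acad. Sci. Paris 291 (1980) 447--449.

\end{thebibliography}

\end{document}
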